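\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{Def}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Andrews' flow in hyperbolic three-manifolds]{Convergence and Singularities of Andrews' Flow in Hyperbolic Three-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study closed surfaces in hyperbolic three-manifolds moving by the sum of the inverse hyperbolic tangents of their principal curvatures. We prove that if the initial principal curvatures are at most $1-\delta$ in absolute value and the initial speed is at most a universal multiple of $\delta$, then the flow exists for all time and converges to a minimal surface with principal curvatures in $(-1,1)$. This answers a question of Nguyen, Schlenker and Seppi. The linear dependence on $\delta$ is optimal. We also show that, without a bound on the speed, singularities form from a $C^1$-dense set of initial surfaces, even in Fuchsian manifolds.
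\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and Main Theorem}
Let $M$ be a complete hyperbolic three-manifold, and let $X_0:S\to M$ be a two-sided immersion of a closed connected surface whose principal curvatures lie in $(-1,1)$. In \cite[Section 6]{And02}, Andrews proposed to deform $X_0$ by the flow
\begin{equation}\label{flow}
\left\{\begin{aligned}
\frac{\partial}{\partial t}X&=-F\nu,\qquad F=\artanh\kappa_1+\artanh\kappa_2,\\
X(\cdot,0)&=X_0.
\end{aligned}\right.
\end{equation}
Here $\nu$ is a unit normal and $\kappa_1\ge\kappa_2$ are the eigenvalues of the shape operator $A=d\nu$. The equation does not depend on the choice of $\nu$. It is strictly parabolic, and its stationary solutions are minimal surfaces.

The interest in this curvature range comes from the work of Uhlenbeck \cite{Uhl83} and Epstein \cite{Eps86}. A complete hyperbolic manifold $M\cong S\times\R$ is called \emph{nearly Fuchsian} if it contains a surface homotopic to $S\times\{*\}$ with principal curvatures in $(-1,1)$. It is \emph{almost Fuchsian} if this surface can be taken minimal. In that case the minimal surface is embedded, and it is the only closed minimal surface in $M$ \cite{Uhl83}.

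Andrews announced that \eqref{flow} keeps the principal curvatures in $(-1,1)$ and converges to a minimal surface. It would follow that the two classes of manifolds coincide. Nguyen, Schlenker and Seppi \cite{NSS25} recently showed that they do not. Using the estimates of \cite{Eps86, Sep16}, they also found a universal $\varepsilon>0$ such that a surface with principal curvatures in $(-\varepsilon,\varepsilon)$ forces $M$ to be almost Fuchsian \cite[Theorem 1.5]{NSS25}. That argument involves no flow. In \cite[Section 1.4]{NSS25} they ask whether, under such a smallness assumption, Andrews' flow or any other geometric flow converges to the minimal surface.

We answer this question for Andrews' flow, under a weaker hypothesis in which only the speed has to be small. We use the following notation.

\begin{Def}
The \textbf{margin} of a surface is the function $m=1-\max\{|\kappa_1|,|\kappa_2|\}$. The surface has \textbf{small curvature} if $m>0$ everywhere. A \textbf{solution} of \eqref{flow} is a smooth family of immersions with small curvature satisfying the equation. It is \textbf{singular} if its maximal time of existence is finite.
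\end{Def}

\begin{theorem}\label{main}
There is a universal constant $c_0>0$ with the following property. Let $M$ be a complete hyperbolic three-manifold and $X_0:S\to M$ a closed two-sided surface such that, for some $\delta\in(0,1]$,
\begin{equation}\label{pinch}
m\ge\delta\qquad\text{and}\qquad |F|\le c_0\,\delta .
\end{equation}
Then the solution of \eqref{flow} exists for all time and satisfies $m\ge\delta/2$. It converges smoothly and exponentially to a minimal immersion with $m\ge\delta/2$.
\end{theorem}

The constant $c_0$ does not depend on $M$, on the genus of $S$, or on any derivative of the curvature of $X_0$. If $|\kappa_i|<\varepsilon$, then \eqref{pinch} holds with $\delta=1-\varepsilon$ as soon as $2\artanh\varepsilon\le c_0(1-\varepsilon)$. This gives the answer to the question above.

\begin{cor}\label{answer}
There is a universal $\varepsilon>0$ with the following property. Let $M\cong S\times\R$ be a complete hyperbolic manifold, and let $X_0$ be homotopic to $S\times\{*\}$ with principal curvatures in $(-\varepsilon,\varepsilon)$. Then $M$ is almost Fuchsian, and Andrews' flow from $X_0$ exists for all time and converges smoothly to the unique closed minimal surface of $M$.
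\end{cor}

The examples of \cite{NSS25} obstruct convergence because the expected limit does not exist. One might hope that the flow always converges when $M$ is almost Fuchsian. Our second result shows that it does not, and that \eqref{pinch} has the right order.

\begin{theorem}\label{sharp}
\leavevmode
\begin{enumerate}
\item[(a)] For each closed orientable surface $S$ of genus at least two there are a constant $K$, numbers $\delta_k\to0$, almost Fuchsian manifolds $M_k\cong S\times\R$ and surfaces isotopic to $S\times\{*\}$ in $M_k$ such that
\[
\min m=\delta_k,\qquad |F|\le K\delta_k,
\]
and the solutions of \eqref{flow} starting from these surfaces are singular.
\item[(b)] Let $M$ be any complete hyperbolic three-manifold. Every closed two-sided surface with small curvature in $M$ is a $C^1$-limit of surfaces with small curvature whose maximal times of existence tend to zero.
\end{enumerate}
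\end{theorem}

Part (b) applies in particular to the totally geodesic surface of a Fuchsian manifold. At a finite maximal time the margin cannot stay bounded away from zero (Lemma \ref{extend}). So the flow does not preserve the condition of small curvature.

The difficulty in Theorem \ref{main} is that the maximum principle controls $F$ but not $m$. The evolution equation of $\kappa_1$ has a reaction term of the wrong sign, of size $1/m$. We use this equation only to show that a loss of margin at one point forces a loss on a definite fraction of a disc of radius about $\sqrt\delta$. An elliptic comparison with the initial surface then excludes such a loss. The comparison has no logarithmic error because the mean curvature is bounded by $C|F|m$, and so is especially small where $m$ is small.

For mean curvature flow in Fuchsian manifolds and warped products, convergence of graphs was obtained in \cite{HLZ20, HZZ19} by controlling height and angle relative to parallel surfaces. We use the same two functions in Lemma \ref{angle}. The flow \eqref{flow} is also related, through the Gauss map, to Lagrangian mean curvature flow in the space of geodesics \cite{ES22}. We do not use this relation.

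\subsection{Outline of the paper}
Section 2 collects the evolution equations, the description of solutions as graphs, and a continuation criterion. Theorem \ref{main} is proved in Section 3 and Theorem \ref{sharp} in Section 4. Unless we say otherwise, $C$ and $c$ denote positive universal constants.

\section{Preliminaries}

\subsection{The flow}
Write $\phi=\artanh$ and $H=\kappa_1+\kappa_2$. Let $h_{ij}$ be the second fundamental form, $F^{ij}=\partial F/\partial h_{ij}$ and $\LL=F^{ij}\nabla_i\nabla_j$. The eigenvalues of $F^{ij}$ are $\phi'(\kappa_i)=(1-\kappa_i^2)^{-1}$. A unique solution of \eqref{flow} exists for a short time \cite{HP99}, and the standard variation formula \cite{And94} reads
\begin{equation}\label{evA}
\partial_tA=\nabla^2F+F(A^2-I).
\end{equation}

\begin{lem}\label{speed}
Along a solution, $\partial_tF=\LL F-2F$. If $|F|\le\eta$ initially, then $|F|\le\eta e^{-2t}$, and every point travels a total distance of at most $\eta/2$.
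\end{lem}

\begin{proof}
Contract \eqref{evA} with $F^{ij}$, use $\sum_i\phi'(\kappa_i)(\kappa_i^2-1)=-2$, and apply the maximum principle.
\end{proof}

Put $a_i=\phi(\kappa_i)$. The addition formula gives
\begin{equation}\label{HF}
H=(1+\kappa_1\kappa_2)\tanh F=\frac{\sinh F}{\cosh a_1\cosh a_2}.
\end{equation}
If $|F|\le1$, then $|a_1|$ and $|a_2|$ differ by at most $1$, so both numbers $\cosh^2a_i=\phi'(\kappa_i)$ are comparable to $1/m$. Thus
\begin{equation}\label{Hm}
\frac{c}{m}\le\phi'(\kappa_i)\le\frac{C}{m},\qquad |H|\le C|F|\,m\qquad\text{wherever }|F|\le 1.
\end{equation}

\subsection{Height and angle}
Let $Y:S\to M$ have small curvature, with metric $g$ and shape operator $A$. Its normal exponential map pulls back the hyperbolic metric to
\begin{equation}\label{fermi}
d\varrho^2+g\big((\cosh\varrho+\sinh\varrho\,A)\,\cdot\,,(\cosh\varrho+\sinh\varrho\,A)\,\cdot\,\big)
\end{equation}
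on $S\times\R$ \cite{Uhl83}. This metric is complete, so the map is a covering, and any flow starting at $Y$ lifts to $S\times\R$. The level sets of $\varrho$ have principal curvatures $\tanh(\varrho+a_i)$. Hence $|\overline\nabla^2\varrho|\le1$ in operator norm. For a surface $X$ in $S\times\R$ we call $\varrho\circ X$ the height and $\Theta=\langle\nu,\partial_\varrho\rangle$ the angle function.

\begin{lem}\label{angle}
Let $X_t$ be a continuous family of closed surfaces with small curvature in $S\times\R$, with $|\varrho\circ X_t|\le h<1/4$. Then $1-\Theta^2\le4h$. If one member of the family is a graph over $Y$, then all are.
\end{lem}

\begin{proof}
Along a unit speed geodesic of $X_t$ the height $u$ satisfies $|u''|\le2$. By Taylor's formula, $2h\ge|u(s)-u(-s)|\ge2s|u'(0)|-2s^2$ for all $s>0$. So $1-\Theta^2=|\nabla u|^2\le4h$. Thus $\Theta$ never vanishes, and the projections to $S$ are homotopic local diffeomorphisms. If one is a diffeomorphism, all are.
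\end{proof}

\subsection{Local graphs}
We use the Klein model of $\mathbb H^3$, with coordinates $(z,x_3)\in\R^2\times\R$, and write $B_\rho=\{|z|<\rho\}$. Consider a graph $x_3=v(z)$ with the downward normal, and put $p=Dv$ and $Q=1-|z|^2-v^2$. Its fundamental forms are
\[
g=\frac{I+p\otimes p}{Q}+\frac{(z+vp)\otimes(z+vp)}{Q^2},\qquad
(h_{ij})=\frac{D^2v}{\sqrt{Q\,(1+|p|^2-(z\cdot p-v)^2)}} .
\]
The principal curvatures are therefore the eigenvalues of the symmetric matrix
\begin{equation}\label{Ahat}
\hat A=\G^{-1/2}\,D^2v\;\G^{-1/2},\qquad \G=\sqrt{Q\,(1+|p|^2-(z\cdot p-v)^2)}\;g .
\end{equation}
In particular $m=1-\|\hat A\|$, and small curvature means $-\G<D^2v<\G$. The matrix $\G=\G(z,v,p)$ is smooth near the origin, and
\begin{equation}\label{Gexp}
\G=\Big(1+\frac{|z|^2+|p|^2}{2}\Big)I+z\otimes z+p\otimes p+O\big(|v||z||p|+(|z|+|v|+|p|)^4\big).
\end{equation}

\begin{lem}\label{graph}
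There are universal $R,h_0\in(0,1/4)$ with the following property. Let $X_t$, $t\in J$, be a solution with $h:=\int_J\max|F|\,dt\le h_0$. Fix $t_1\in J$ and $o\in S$. Lift the flow to $\mathbb H^3$ so that $X_{t_1}(o)=0$ and the normal there is $-e_3$. Then for each $t\in J$ the sheet through $X_t(o)$ contains the graph of a function $v(\cdot,t)$ over $B_{2R}$. The function $v$ is smooth in $(z,t)$, and
\begin{equation}\label{vbounds}
|D^2v|\le C,\qquad |v|+|Dv|\le C(|z|+\sqrt h),\qquad \partial_tv=\omega(z,v,Dv)\,F,
\end{equation}
where $\omega$ is a fixed smooth function with $\omega(0)=1$, and $\frac12\le\omega\le2$ on these graphs.
\end{lem}

\begin{proof}
The point $X_t(o)$ is within distance $h$ of the origin. By Lemma \ref{angle} with $Y=X_{t_1}$, the normal there is within $C\sqrt h$ of $\partial_\varrho$, and $\partial_\varrho$ is within $Ch$ of $-e_3$. The lifted surfaces are complete and have uniformly bounded Euclidean curvature near the origin. So they contain graphs over a disc of fixed radius, with the first two bounds. The last identity is \eqref{flow} written for graphs. We take $R$ and $h_0$ small enough for the bounds on $\omega$.
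\end{proof}

\begin{lem}\label{extend}
Let $[0,T)$ be the maximal interval of a solution, and suppose that $m\ge\delta>0$ on $S\times[0,T)$. Then $T=\infty$, and the solution converges smoothly and exponentially to a minimal immersion with $m\ge\delta$.
\end{lem}

\begin{proof}
By Lemmas \ref{speed} and \ref{graph}, on time intervals of a fixed length the solution is locally a graph with $\partial_tv=\omega\tr\phi(\hat A)$ and bounded $D^2v$. After modifying $\phi$ outside $[-1+\delta/2,1-\delta/2]$, this is a smooth uniformly parabolic equation in two space variables. Such equations have interior $C^{2,\alpha}$ estimates without any concavity assumption \cite{And04}. Indeed, $\partial_tv$ and $Dv$ satisfy linear uniformly parabolic equations with bounded coefficients, so they are H\"older continuous by \cite{KS80}. The two-dimensional elliptic estimate \cite{Nir53, Caf89} then applies on each time slice.

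Schauder theory now bounds all derivatives of $A$, uniformly for $t$ away from $0$. The induced metrics stay uniformly equivalent because $\partial_tg_{ij}=-2Fh_{ij}$. Hence $T=\infty$. By Lemma \ref{speed} and interpolation, all derivatives of $F$ decay exponentially. So $X_t$ converges smoothly to an immersion with $F=0$, which is minimal by \eqref{HF}.
\end{proof}

\section{Proof of Main Theorem}

By Lemma \ref{extend}, it is enough to keep the margin above $\delta/2$.

\subsection{Evolution inequality for the largest principal curvature}

\begin{pro}\label{evk}
At points where $\kappa_1>1/4$ and $|F|\le1/4$, the function $\kappa_1$ is smooth and
\[
(\partial_t-\LL)\kappa_1\le C\Big(\frac{|\nabla\kappa_1|^2}{m^2}+\frac1m\Big).
\]
\end{pro}

\begin{proof}
At such a point $\phi(\kappa_2)=F-\phi(\kappa_1)<0$. So $\kappa_2<0$ and $\kappa_1-\kappa_2>1/4$, and $\kappa_1$ is smooth. In a principal frame, \eqref{evA} gives $\partial_t\kappa_1=\nabla_1\nabla_1F+F(\kappa_1^2-1)$, where
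\[
\nabla_1\nabla_1F=\sum_i\Big(\phi'(\kappa_i)\nabla_1\nabla_1h_{ii}+\phi''(\kappa_i)(\nabla_1h_{ii})^2\Big)
+2\,\frac{\phi'(\kappa_1)-\phi'(\kappa_2)}{\kappa_1-\kappa_2}\,(\nabla_1h_{12})^2 .
\]
The Codazzi and Gauss equations give $\nabla_1h_{12}=\nabla_2\kappa_1$ and
\[
\nabla_1\nabla_1h_{22}=\nabla_2\nabla_2h_{11}+(1-\kappa_1\kappa_2)(\kappa_1-\kappa_2).
\]
Since $\kappa_1$ is the larger eigenvalue, $\nabla_i\nabla_ih_{11}\le\nabla_i\nabla_i\kappa_1$. The term containing $\phi''(\kappa_2)$ is nonpositive because $\kappa_2<0$. The remaining terms are estimated using $\phi'(\kappa_i)\le1/m$ and $\phi''(\kappa_1)\le2/m^2$.
\end{proof}

\subsection{Spreading of a loss of margin}
In this subsection and the next we work in the following situation. The initial surface satisfies
\[
m\ge\delta,\qquad |F|\le\eta\le\min\{\tfrac14,h_0\}\,\delta,
\]
and $t_*>0$ is a first time at which $m=\delta/2$ at some point $o$. After reversing $\nu$ if necessary, $\kappa_1(o,t_*)=1-\delta/2$. We apply Lemma \ref{graph} with $J=[0,t_*]$ and $t_1=t_*$. Here $h\le\eta/2$ by Lemma \ref{speed}. We regard $m$ and $\kappa_1$ as functions of $(z,t)$, and set
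\[
r=R\sqrt\delta .
\]

\begin{pro}\label{spread}
There is a time $t_2\in[0,t_*]$ such that the set
\[
Z=\{z\in B_r:\ m(z,t_2)<3\delta/4\}
\]
has area at least $cr^2$.
\end{pro}

\begin{proof}
We use the contact set argument of Krylov and Tso \cite{Kry76, Tso85}. Put
\[
\xi=z/r,\qquad s=(t-t_*)/\delta^2,\qquad \theta=(\kappa_1-1+\delta)/\delta,
\]
and work on the cylinder $|\xi|\le1$, $-s_1\le s\le0$, where $s_1=\min\{1,t_*/\delta^2\}$. The function $\theta$ is continuous, $\theta\le1/2=\theta(0,0)$, and $\theta\le0$ when $t=0$.

Where $\theta>1/4$ we have $\kappa_1>1/4$ and $\delta/2\le m<3\delta/4$. In the graph coordinates the Christoffel symbols and the tangential velocity are bounded, by \eqref{vbounds}. So Proposition \ref{evk} and \eqref{Hm} give
\begin{equation}\label{theta}
\theta_s-a^{ij}\theta_{ij}\le C(1+|D\theta|^2)\qquad\text{on }\{\theta>1/4\}.
\end{equation}
Here derivatives are taken in $(\xi,s)$, and $a^{ij}=\delta R^{-2}F^{ij}$ has eigenvalues in $[c,C]$.

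The function $\zeta=\theta-\frac14-|\xi|^2+s$ is negative on the parabolic boundary of the cylinder, and $\zeta(0,0)=\frac14$. Let $p\in\R^2$ and $b\in\R$ satisfy $|p|<b<\frac14$. The affine function $b+p\cdot\xi$ is positive on the closed unit disc and is less than $\zeta(0,0)$ at the origin. So there is a first time at which $\zeta$ touches it from below. The contact point is not on the parabolic boundary, and it belongs to
\[
\Gamma=\{\zeta>0,\ |D\zeta|\le\tfrac14,\ D^2\zeta\le0,\ \zeta_s\ge0\}\subset\{\theta>\tfrac14\}.
\]
At that point the map $\Phi=(D\zeta,\ \zeta-\xi\cdot D\zeta)$ takes the value $(p,b)$. Hence $\Phi(\Gamma)$ contains a fixed cone in $\R^3$.

On $\Gamma$ we have $|D\theta|\le3$, and \eqref{theta} together with the signs of $\zeta_s$ and $D^2\zeta$ gives $\zeta_s+|D^2\zeta|\le C$. So the Jacobian $|\zeta_s\det D^2\zeta|$ of $\Phi$ is bounded on $\Gamma$. By the area formula, $\Gamma$ has volume at least $c$. Since $s_1\le1$, some time slice of $\{\theta>1/4\}$ has area at least $c$.
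\end{proof}

\subsection{Comparison with the initial surface}
Write
\[
[f]_\rho=\Big(\frac1{|B_\rho|}\int_{B_\rho}|f|^2\Big)^{1/2}.
\]
We need Campanato's form of the Schauder estimate (see \cite{Gia83}), stopped at the scale $r$.

\begin{lem}\label{camp}
Let $w\in C^2(\overline B_R)$ satisfy $[D^2w]_R\le a$ and $[\Delta w]_\rho\le a\sqrt\rho$ for $r\le\rho\le R$. Then there is a constant symmetric matrix $P$ with $|P|\le Ca$ and $[D^2w-P]_\rho\le Ca\sqrt\rho$ for $r\le\rho\le R$.
\end{lem}

\begin{proof}
Let $P_\rho$ be the mean of $D^2w$ on $B_\rho$, and let $E(\rho)=[D^2w-P_\rho]_\rho$. On $B_\rho$, the function $w$ is the sum of a harmonic function and the Newtonian potential of $1_{B_\rho}\Delta w$. The Hessian of the potential has $L^2$ norm $\|\Delta w\|_{L^2(B_\rho)}$. The interior estimates for harmonic functions give
\[
E(\tau\rho)\le C\tau E(\rho)+C\tau^{-1}a\sqrt\rho\qquad(0<\tau\le\tfrac12,\ r\le\rho\le R).
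\]
Fix $\tau$ with $C\tau\le\frac12\sqrt\tau$ and iterate. This yields $E(\rho)\le Ca\sqrt\rho$ for $r\le\rho\le R$. Hence $|P_\rho-P_{\rho'}|\le Ca\sqrt\rho$ whenever $\max\{r,\rho/2\}\le\rho'\le\rho$. Summing over dyadic radii shows that $P=P_r$ has the stated properties.
\end{proof}

\begin{pro}\label{compare}
In the situation of Section 3.2, $\delta\le C\eta$.
\end{pro}

\begin{proof}
We write $v,\hat A,H,m$ for the quantities at the time $t_2$ of Proposition \ref{spread}, and $v_0,\hat A_0,H_0,m_0$ for those at time $0$. Throughout the proof $r\le\rho\le R$. Note that $\eta\le\delta\le C\rho^2$. By \eqref{vbounds}, both $(z,v,Dv)$ and $(z,v_0,Dv_0)$ have size at most $C\rho$ on $B_\rho$. By \eqref{Hm} and Lemma \ref{speed},
\begin{equation}\label{Hsmall}
|H|\le C\eta\,m,\qquad |H_0|\le C\eta\,m_0 .
\end{equation}

\emph{Step 1: the margin is small on average at every scale.}
By \eqref{Ahat} and \eqref{Gexp}, $|\hat A-D^2v|\le C\rho^2$ on $B_\rho$. Taking the trace gives $|\Delta v|\le C\rho^2$ there. By Lemma \ref{camp}, $[\hat A-P]_\rho\le C\sqrt\rho$ for a constant matrix $P$. So $[m-\mu]_\rho\le C\sqrt\rho$, where $\mu=1-\|P\|$. On the set $Z$, which occupies a definite fraction of $B_r$, we have $0<m<\delta$. Therefore $|\mu|\le\delta+C[m-\mu]_r\le C\sqrt r$, and
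\begin{equation}\label{mavg}
[m]_\rho\le C\sqrt\rho .
\end{equation}

\emph{Step 2: a first estimate for the difference.}
Let $u=v-v_0$. By \eqref{vbounds}, $|u|\le\eta$ on $B_{2R}$. Subtracting the formulas for the two mean curvatures gives
\[
\G_0^{ij}u_{ij}+b^iu_i+b^0u=H-H_0,\qquad (\G_0^{ij})=\G(z,v_0,Dv_0)^{-1}.
\]
The leading coefficients are uniformly elliptic and uniformly Lipschitz. The other coefficients are bounded, and $|H-H_0|\le C\eta$. The interior $W^{2,4}$ estimate \cite[Theorem 9.11]{GT01} and the Sobolev embedding give
\begin{equation}\label{first}
\|u\|_{C^1(B_R)}\le C\eta,\qquad [D^2u]_\rho\le C\eta/\rho .
\end{equation}
The differential of $\G$ vanishes at the origin. So on $B_\rho$ we have
\[
|\hat A-\hat A_0-D^2u|\le C\rho^2|D^2u|+C\rho\,(|u|+|Du|),
\]
and \eqref{first} yields
\begin{equation}\label{error}
[\hat A-\hat A_0-D^2u]_\rho\le C\eta\rho .
\end{equation}
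Since $|m-m_0|\le\|\hat A-\hat A_0\|$ and $\eta/\rho\le C\rho$, it follows from \eqref{mavg} that $[m_0]_\rho\le C\sqrt\rho$ as well.

\emph{Step 3: the improved estimate.}
Take the trace in \eqref{error} and use \eqref{Hsmall}:
\[
[\Delta u]_\rho\le C\eta\big([m]_\rho+[m_0]_\rho+\rho\big)\le C\eta\sqrt\rho .
\]
Lemma \ref{camp} with $a=C\eta$ now gives $[D^2u]_r\le C\eta$. By \eqref{error}, $[m-m_0]_r\le C\eta$. On the other hand $m_0-m\ge\delta/4$ on $Z$, so $[m-m_0]_r\ge c\delta$.
\end{proof}

\subsection{Completing the proof of the main result}

\begin{proof}[Proof of Theorem \ref{main}]
Let $C_1$ be the constant in Proposition \ref{compare}, and choose $c_0<\min\{\frac14,h_0,1/C_1\}$. Suppose that the margin reaches $\delta/2$ during the maximal interval of existence. Then Proposition \ref{compare}, with $\eta=c_0\delta$, gives $\delta\le C_1c_0\delta$, which is false. So $m>\delta/2$ as long as the solution exists, and Lemma \ref{extend} finishes the proof.
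\end{proof}

In the setting of Corollary \ref{answer}, the limit is a minimal surface with small curvature homotopic to $S\times\{*\}$. So $M$ is almost Fuchsian, and the limit is its unique closed minimal surface.

\section{Examples and remarks}

\subsection{Optimality of the pinching condition}
We perturb minimal surfaces whose margin is almost zero. As observed in \cite{NSS25}, at a point with principal curvatures $\pm1$ the first variation of the shape operator is, up to sign, the Hessian of the normal displacement. We place the perturbation away from such points, and the flow carries its effect to them.

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Fix a complex structure on $S$ and a holomorphic quadratic differential $q\ne0$. We use the following result of Uhlenbeck \cite[Theorem 4.4, Corollary 4.5]{Uhl83}; see also \cite[Section 1.3]{NSS25}. There are $\sigma_*>0$ and a smooth family of conformal metrics $g_\sigma$, $0\le\sigma\le\sigma_*$, such that $g_\sigma$ and $\sigma\operatorname{Re}q$ are the fundamental forms of a minimal surface in a hyperbolic three-manifold. Its principal curvatures $\pm\lambda_\sigma$ satisfy $\max\lambda_\sigma<1$ for $\sigma<\sigma_*$, and $\max\lambda_{\sigma_*}=1$.

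Take $\sigma_k\uparrow\sigma_*$. Let $M_k$ be the almost Fuchsian manifold \eqref{fermi} with minimal surface $\Sigma_k$. Put $\delta_k=1-\max\lambda_k$ and $V_k=1-\lambda_k^2$, and use the subscript $*$ for the data at $\sigma_*$. After passing to a subsequence, we may assume that maximum points $x_k$ of $\lambda_k$ converge to a point $x_*$. We may also assume that unit eigenvector fields $e_k$ for the eigenvalue $+\lambda_k$ converge smoothly near $x_*$ to a field $e_*$. In this proof, constants may depend on the family but not on $k$ or $t$.

\emph{Step 1: the initial surfaces.}
We have $V_*\ge0$. The set $\{V_*>0\}$ is dense, since $\Delta\log\lambda=-2(1+\lambda^2)$ wherever $\lambda\neq0$. Hence $-\Delta_*+3V_*$ is invertible. Let $G(x,y)$ be its Green function. It has the usual logarithmic singularity, so the function $y\mapsto\nabla_x^2G(x_*,y)(e_*,e_*)$ is unbounded near $x_*$. In particular this function is nonzero at some point of $\{V_*>0\}$. So we can choose $\varphi\in C_c^\infty(\{V_*>0\})$ such that the solutions of
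\[
(-\Delta_k+3V_k)\,w_k=V_k\varphi
\]
converge smoothly to a function $w_*$ with $\nabla^2w_*(e_*,e_*)=-2$ at $x_*$.

The initial surface is the graph $\varrho=\delta_k\varphi$ over $\Sigma_k$. It coincides with $\Sigma_k$ outside the support of $\varphi$. Over the support its margin is bounded below and $|H|\le C\delta_k$. So for large $k$ it satisfies $\min m=\delta_k$ and $|F|\le K\delta_k$.

\emph{Step 2: linearization.}
Suppose that for some large $k$ the solution exists for all time, and drop the index $k$. By Lemmas \ref{speed} and \ref{angle}, the solution is a graph $\varrho=u(\cdot,t)$ with
\[
|u|+|F|+|H|\le C\delta,\qquad |\nabla u|\le C\sqrt\delta,\qquad u_t=-F/\Theta .
\]
All derivatives here are taken on $\Sigma$. Since $I-A^2=VI$ on $\Sigma$, the shape operator of the graph is
\[
A_u=A-\nabla^2u+Vu\,I+\mathcal R,\qquad |\mathcal R|\le C(|u|+|\nabla u|)(|u|+|\nabla u|+|\nabla^2u|).
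\]
Taking the trace and applying the $W^{2,4}$ estimate on $\Sigma$, we get
\[
\|u\|_{W^{2,4}}\le C\delta+C\sqrt\delta\,\|u\|_{W^{2,4}}.
\]
Thus $\|u\|_{W^{2,4}}+\|u\|_{C^1}\le C\delta$.

Let $\mathcal E$ denote any term whose $L^2(\Sigma)$ norm is at most $C\delta^2$, uniformly in $t$. Then $\mathcal R=\mathcal E$. Also $\tanh F=-u_t+O(\delta^3)$ and $1+\det A_u=V+O(|A_u-A|)$. So \eqref{HF} becomes
\begin{equation}\label{lin}
-\Delta u+2Vu=-Vu_t+\mathcal E .
\end{equation}
The normal curvature of the graph in the direction corresponding to $e$ is less than $1$. This gives, near $x_k$,
\begin{equation}\label{constraint}
\lambda-\nabla^2u(e,e)+Vu\le1+\mathcal E .
\end{equation}

\emph{Step 3: averaging.}
Let $\bar u=\int_0^\infty e^{-t}u\,dt$. Then $\int_0^\infty e^{-t}u_t\,dt=\bar u-\delta\varphi$, and \eqref{lin} gives
\[
(-\Delta+3V)\bar u=\delta V\varphi+\mathcal E.
\]
Hence $\|\bar u-\delta w\|_{W^{2,2}}\le C\delta^2$. Integrating \eqref{constraint} against $e^{-t}dt$, we obtain
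\[
\lambda-\delta\,\nabla^2w(e,e)+\delta Vw\le1+\mathcal E .
\]
Now average over the disc of radius $\rho=\delta^{2/3}$ about $x_k$. On this disc $\lambda\ge1-\delta-C\rho^2$, $V=o(1)$ and $\nabla^2w(e,e)=-2+o(1)$ as $k\to\infty$. The average of $|\mathcal E|$ is at most $C\delta^2/\rho=o(\delta)$. We arrive at $1-\delta+2\delta\le1+o(\delta)$, which is false for large $k$.
\end{proof}

\subsection{Singularities in every manifold}
We insert into the given surface a tiny saddle that almost contains two crossing arcs of horocycles. The curvature bound forces the center of the saddle to follow the ends of each arc, while the flow moves the two pairs of ends in opposite directions. In this subsection $z=(x,y)$, and constants may depend on all choices made before the parameter $\eps$ is introduced.

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
\emph{Step 1: a flat disc.}
Near a point, write the given surface as a graph $v^0$ in the Klein model, with $v^0(0)=0$, $Dv^0(0)=0$ and $\|D^2v^0(0)\|<1$. Let $\chi_0:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Replace $v^0$ by $\chi_0(\log|z|/\log\rho)\,v^0$. The new Hessian is $\chi_0D^2v^0+O(1/|\log\rho|)$. For small $\rho$ this is a $C^1$-small change, supported in $B_\rho$, which keeps the curvature small. So we may assume that $v^0=0$ near the origin.

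\emph{Step 2: a saddle with compact support.}
Choose $f\in C_c^\infty(-1,1)$ with $f=x^2/2$ near $0$ and $|f''|\le1$. Choose $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For large $N$, the function
\[
v^1=f(x)\chi(y/N)-f(y)\chi(x/N)
\]
satisfies $\|D^2v^1\|\le1$. This is clear on $[-N,N]^2$. For $|y|>N$, the diagonal entries of $I\pm D^2v^1$ are at least $1-\chi$ and $\frac12$. The square of the off-diagonal entry is at most $C\chi'^2/N^2\le C(1-\chi)/N^2$. The region $|x|>N$ is symmetric.

Replacing $v^1$ by $a^2v^1(\cdot/a)$ with $a$ small, we make it $C^1$-small and supported in the flat disc. By \eqref{Gexp}, $\G\ge(1+\frac14|z|^2)I$ on its graph over a small disc containing the support. So this graph has small curvature except at the origin. On some disc $B'$ about the origin, $v^1=\frac12(x^2-y^2)$.

\emph{Step 3: the initial surfaces.}
Let $k:\R\to[0,1]$ be smooth and even, equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Define $\psi_\eps$ by $\psi_\eps(0)=\psi_\eps'(0)=0$ and $\psi_\eps''=3x^2k(x/\eps)$. Fix $\chi_1\in C_c^\infty(B')$ equal to $1$ near the origin, and set
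\[
v_\eps=(1-\eps^3)\,v^1+\chi_1\cdot\big(\psi_\eps(x)-\psi_\eps(y)\big).
\]
Then $v_\eps\to v^1$ in $C^2$ as $\eps\to0$. We claim that the resulting closed surface has $m\ge c\eps^3$ for small $\eps$.

It suffices to check this on a small fixed disc on which $\chi_1=1$. There $Dv_\eps=(1-\eps^3)(x,-y)+O(|z|^3)$, so \eqref{Gexp} gives
\begin{equation}\label{Gsaddle}
\G=I+\diag(3x^2+y^2,\ x^2+3y^2)+O(|z|^4+\eps^3|z|^2).
\end{equation}
Hence
\[
\G-D^2v_\eps\ge\diag\big(\eps^3+y^2+3x^2-\psi_\eps''(x),\ 1\big)-C(|z|^4+\eps^3|z|^2)I .
\]
For $|z|\le5\eps$, the first entry is at least $\eps^3$ and the error is $O(\eps^4)$. For $|z|\ge5\eps$, the first entry is at least $\eps^3+\frac12|z|^2$, which absorbs the error. The matrix $\G+D^2v_\eps$ is treated in the same way, and the claim follows. Consequently
\[
|F|\le\eta:=C\log(1/\eps)
\]
on the initial surface, and we may assume $\eta\ge1$.

\emph{Step 4: rescaling.}
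Put $s_0=2^{-11}/\eta$, and suppose that the solution exists on $[0,\eps^4s_0]$. By Lemma \ref{graph} it is a graph $v(z,t)$ near the origin, with $|v-v_\eps|\le2\eta t\le\eps^4$. The second derivatives are bounded, so interpolation gives $|Dv-Dv_\eps|\le C\eps^2$. For $|z|\le2$ and $0\le s\le s_0$, define $w$ by
\[
v(\eps z,\eps^4s)=\frac{\eps^2}{2}(x^2-y^2)+\frac{\eps^4}{4}(x^4-y^4)+\eps^4\,w(z,s).
\]
Then $|w(\cdot,0)|\le2\eps$ and $w_s=\omega F$. In particular $|w_s|\le2\eta$. At the point $\eps z$ we have $\omega=1+o(1)$ and
\begin{equation}\label{scaled}
\begin{aligned}
\G&=I+\eps^2\diag(3x^2+y^2,\ x^2+3y^2)+O(\eps^3),\\
D^2v&=\diag(1+3\eps^2x^2,\ -1-3\eps^2y^2)+\eps^2D^2w .
\end{aligned}
\end{equation}
The condition $-\G<D^2v<\G$ therefore implies
\begin{equation}\label{cross}
w_{xx}\le C\eps\quad\text{on }\{y=0\},\qquad w_{yy}\ge-C\eps\quad\text{on }\{x=0\}.
\end{equation}

\emph{Step 5: barriers.}
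Let $z_0=(\pm1,0)$. On the disc $|z-z_0|\le\frac14$ consider
\[
\underline w=\frac s2-3\eps-\frac1{32}|z-z_0|^2 .
\]
We have $w>\underline w$ at $s=0$. The same holds on the boundary circle for $s\le s_0$, because $(2\eta+\frac12)s_0<2^{-9}$. At a first interior contact we would have $w_s\le\frac12$ and $D^2w\ge-\frac1{16}I$. On this disc $y^2\le\frac1{16}$ and $x^2\ge\frac9{16}$. So \eqref{scaled} would give
\[
\kappa_1\ge1-\tfrac18\eps^2-C\eps^3,\qquad \kappa_2\ge-1+\tfrac12\eps^2-C\eps^3 .
\]
Then $w_s=\omega F\ge\log2-o(1)>\frac12$, a contradiction. Hence
\[
w(\pm1,0,s_0)\ge\tfrac12s_0-3\eps .
\]
Exchanging $x$ and $y$ and changing the sign of $v$, we obtain in the same way
\[
w(0,\pm1,s_0)\le-\tfrac12s_0+3\eps .
\]
By \eqref{cross}, the first inequality gives $w(0,0,s_0)\ge\frac12s_0-C\eps$, and the second gives $w(0,0,s_0)\le-\frac12s_0+C\eps$. So $s_0\le C\eps$. This is false for small $\eps$, since $s_0=c/\log(1/\eps)$. The maximal time of existence is therefore at most $\eps^4s_0$, which tends to zero.
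\end{proof}

\subsection{Remarks}
If $m\ge\delta$, then $1+\kappa_1\kappa_2\ge\delta$. By \eqref{HF}, condition \eqref{pinch} then follows from $|H|\le c\,\delta^2$. So a nearly Fuchsian manifold is almost Fuchsian as soon as it contains a surface homotopic to $S\times\{*\}$ with $|\kappa_i|\le1-\delta$ and $|H|\le c\,\delta^2$. This extends \cite[Theorem 1.5]{NSS25} to principal curvatures arbitrarily close to $\pm1$.

We have not computed the best values of $c_0$ and $\varepsilon$. We also leave open whether the singular solutions of Theorem \ref{sharp} can be continued in a weak sense until they reach the minimal surface.

\end{document}
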